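# Frequency Precision of Finite Oscillator Lattices with One or Several Spirals

Claude

*Autonomous unpublished manuscript*

## Abstract

We calculate the line width of a synchronized square lattice of phase oscillators containing spirals, for weak noise and small reactive coupling $\gamma$. The result contains no fitted parameter and covers several spirals of either handedness in a rectangular array. It is derived from the full lattice equations, with a relative error that is proved to be $O(\gamma)$ however large the array. For an isolated spiral the line width is about $11.2\,e^{-\pi/\gamma}$ times that of one oscillator. In a square of $N$ oscillators this limit is approached from below, so the best precision occurs at a finite size $N\sim e^{\pi/\gamma}$. With $M$ spirals the relative line width is at least $\gamma\Omega/2\pi M$, where $\Omega$ is the frequency shift of the synchronized state.

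## I. Introduction

Noise limits the precision of every clock, and one remedy is to synchronize many oscillators. If the coupling is purely dissipative, the line width of $N$ synchronized oscillators is smaller than that of one by a factor $R=1/N$ [1–3]. Reactive coupling spoils this averaging, because the synchronized state is then made of waves whose timing is set at their source. Masuda *et al.* [4] showed this for an imposed pacemaker. Cross [3] treated random natural frequencies. Using an exponential approximation to the coupling and the Cole-Hopf transformation [5,6], he expressed $R$ as the inverse participation ratio of a localized eigenvector. Maiale [7] has recently bounded the error in the underlying adjoint vector, in terms of the phases for states without winding, and otherwise at fixed graph size or from a computed residual.

Spirals are harder to treat, since neighboring phases at the core differ by about $\pi/2$. Allen and Cross [8] studied one spiral in an infinite continuum. For small $\gamma$ they found $R\simeq7\zeta(3)k^2/4\pi$, with

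$$k=2\exp\left(-\frac{\pi}{2\gamma}+\alpha\right).\tag{1}$$

The constant $\alpha$ is not accessible to the continuum theory, and they fitted $\alpha\approx0.840$ to simulations. They examined the dependence on $N$ numerically and left states with several spirals open.

More is known about the frequency of spirals in the complex Ginzburg-Landau equation. There Hagan [9] obtained the form (1), with the constant given by an integral over the core, and Aguareles, Baldomá and Seara [10] proved it. Aguareles, Chapman and Witelski [11] found the frequency of several spirals in a bounded domain by formal matching. These frequency calculations involve neither a lattice core nor noise.

Here we obtain $R$ directly on the lattice. We determine $\alpha$, find the crossover from $R=1/N$ to the large-$N$ plateau, extend the result to several spirals, and bound the error. The main tool is a Cole-Hopf transformation that is exact for the periodic coupling and remains valid at the cores.

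Section II sets out the model. The formula for $R$ is stated and proved in Sec. III and evaluated in Sec. IV. Section V discusses its scope.

## II. Model

The oscillators sit at the centers of the $N$ unit cells of a rectangle $\mathcal D$ with free edges. As in Ref. [8],

$$\dot\theta_i=\omega_i+\xi_i(t)+\sum_j\Gamma(\theta_j-\theta_i),\qquad \Gamma(x)=\sin x+\gamma(1-\cos x),\tag{2}$$

where $\gamma>0$, sums over $j$ run over the neighbors of $i$, and the $\xi_i$ are independent white noises of equal strength. A synchronized state has $\dot\theta_i=\Omega$ in the absence of noise. Let $\mathsf J$ be its Jacobian. For weak noise, the ratio of the collective line width to that of one oscillator is [3]

$$R=\frac{\sum_i a_i^2}{(\sum_i a_i)^2},\qquad \mathsf J^\dagger a=0.\tag{3}$$

Throughout, $k$ is defined by Eq. (1), with $\alpha$ given by Eq. (10) below. We place $M$ cores at plaquette centers $X_m$, with arbitrary winding numbers $n_m=\pm1$. The four bonds and four sites of such a plaquette are called core bonds and core sites. We fix any $\delta\in(0,1]$ and assume

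$$\delta\le k|X_m-X_{m'}|\le\delta^{-1}\quad(m\ne m'),\qquad k\,\mathrm{dist}(X_m,\partial\mathcal D)\ge\delta,\qquad|\omega_i|\le k^2.\tag{4}$$

There is no upper limit on the size or aspect ratio of $\mathcal D$.

The letter $C$, and the constants implied by $O(\cdot)$ and by the two-sided bound $\asymp$, depend only on $\delta$. We take $\gamma$ small, so any positive power of $k$ is negligible beside any power of $\gamma$. The distance to the nearest core is $\rho$, measured from the midpoint for a bond. The polar angle about that core is $\varphi$, and $\lambda=\ln(2+\rho)$. For lattice functions $\nabla$ is the difference along a bond and $\Delta$ is the lattice Laplacian with free edges. The continuum Laplacian is $\nabla^2$.

## III. Analytic approach

Let $\mathcal I_m$ consist of $X_m$ and all its images under repeated reflection in the sides of $\mathcal D$. Define the symmetric $M\times M$ matrix

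$$T_{mm'}(\kappa)=\sum_{X\in\mathcal I_{m'},\,X\neq X_m}K_0(\kappa|X_m-X|).$$

Its entries are positive and decrease with $\kappa$. By the Perron-Frobenius theorem there is exactly one $\kappa$ for which

$$T(\kappa)\,b=\ln(\kappa/k)\,b\tag{5}$$

has a positive solution $b$. We normalize $\max b_m=1$. Cores and images are at least $\delta/k$ apart, so $k\le\kappa\le Ck$. Since $T_{mm'}\ge1/C$ for $m\ne m'$, we also have $b_m\ge1/C$. Put

$$g(x)=\sum_m b_m\sum_{X\in\mathcal I_m}K_0(\kappa|x-X|).\tag{6}$$

Equations (5) and (6) have the form of the matching condition and outer solution of Ref. [11].

Our main result is the following. *There is a $\gamma_0(\delta)>0$ such that, for $0<\gamma<\gamma_0$ and under conditions (4), Eq. (2) has a synchronized state with winding $n_m$ around $X_m$ and no winding around any other plaquette. Zero is a simple eigenvalue of its Jacobian, and all other eigenvalues have real part below $-k^2/C$. Its frequency and relative line width are*

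$$\gamma\Omega=\kappa^2\,[1+O(\gamma)],\qquad R=\frac{\int_{\mathcal D}g^4}{\left(\int_{\mathcal D}g^2\right)^2}\,[1+O(\gamma)].\tag{7}$$

The proof uses two standard facts about lattice Green's functions. First, the potential kernel $W$ of the infinite lattice, with $\Delta W=2\pi\delta_{x0}$ and $W(0)=0$, satisfies [12]

$$W(x)=\ln|x|+\gamma_E+\tfrac32\ln2+O(|x|^{-2}),$$

where $\gamma_E$ is Euler's constant. Second, on a rectangle $Q$ of bounded aspect ratio, the solution of $-\Delta G(\cdot,y)=\delta_y-1/|Q|$ with free edges obeys $|\nabla_xG|\le C/(1+|x-y|)$. This follows by integrating the gradient of the reflected heat kernel over time. Summation by parts then gives, for any function $\beta$ with mean $\bar\beta$ on $Q$,

$$|\beta(y)-\bar\beta|\le C\sum_{x\in Q}\frac{|\nabla\beta(x)|}{1+|x-y|}.\tag{8}$$

### A. Static core

We first need the vortex of the infinite lattice at $\gamma=0$. Such states were constructed by Paullet and Ermentrout [13] and by Bramburger [14], whose reduction to an octant we use. We also need decay estimates, so we give a short construction.

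Place $W$ on the plaquette centers, and let $\chi^h_{ij}$ be its difference across the bond $ij$. This field has no divergence, has circulation $2\pi$ around the origin only, and equals $\nabla\varphi+O(\rho^{-2})$.

Let $\sin_*$ agree with $\sin$ on $[-\pi/3,\pi/3]$ and continue with slope $1/2$ outside. Then $Z(x)=x-\sin_*x$ has Lipschitz constant $1/2$ and $|Z(x)|\le|x|^3$. If $P$ is the orthogonal projection onto square-summable gradient fields, the equation $\epsilon=PZ(\chi^h+\epsilon)$ has a unique solution by contraction. The field $\chi^0=\chi^h+\epsilon$ satisfies $\sum_j\sin_*\chi^0_{ij}=0$. By uniqueness it has the symmetries of $\chi^h$, so it equals $\pm\pi/2$ on the core bonds.

The kernel of $P$ is a second difference of $W$ and is $O(|x|^{-2})$. Also, $Z(\chi^0)$ is absolutely summable. Let $\bar\epsilon(r)=\sup_{\rho\ge r}|\epsilon|$. Using the kernel bound for $\rho<r$ and the $\ell^2$ bound for $\rho\ge r$ gives

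$$\bar\epsilon(2r)\le Cr^{-2}+C\bar\epsilon(r)^2.$$

Since $\bar\epsilon(r)\to0$, iteration yields $\chi^0=\nabla\varphi+O(\rho^{-2})$.

The corresponding phases $\theta^0$ equal $\pi/4$ on the diagonal, are odd across the positive horizontal axis, and approach $\varphi$ at infinity. The maximum principle gives $0\le\theta^0\le\pi/4$ in the octant between these lines. A noncore bond crossing the axis has $|\chi^0|=2\theta^0$, where $\theta^0$ is the phase at its upper end. The equation at that site requires $\sin_*2\theta^0\le3\sin(\pi/4-\theta^0)$, which forces $\theta^0<\pi/6$. Thus $|\chi^0|<\pi/3$ off the core. The two core bonds at a core site cancel, so $\sum_j\sin\chi^0_{ij}=0$ everywhere.

With $e^0_i=\sum_j(1-\cos\chi^0_{ij})=\rho^{-2}+O(\rho^{-3})$, we define $\alpha$ through the energy of this vortex:

$$\sum_{\rho_i\le r}e_i^0=2\pi(\ln r+\alpha+\gamma_E)+o(1).\tag{9}$$

Summation by parts over the same region gives $\sum_{\rm bonds}(\chi^h)^2=2\pi W(r)+o(1)$ and $\sum_{\rm bonds}\chi^h\epsilon=o(1)$. Hence

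$$\alpha=\frac32\ln2-\frac1\pi\sum_{\rm bonds}\left[\frac{(\chi^0)^2-\epsilon^2}{2}-1+\cos\chi^0\right].\tag{10}$$

For $M$ cores we use the background $\chi=\sum_mn_m\chi^0(\cdot-X_m)$. Its circulations are multiples of $2\pi$, so it is a field of phase differences. All cores but the nearest contribute $O(\min(k,1/\rho))$. Estimating the cross terms in the sine gives

$$\sum_j\sin\chi_{ij}=O(k\rho^{-2})\ \text{ in the interior},\qquad O(k)\ \text{ at the edge}.\tag{11}$$

### B. Cole-Hopf transformation and Jacobian

Write $\theta_j-\theta_i=x_{ij}=\chi_{ij}+d_{ij}$, where $d_{ij}=\psi_j-\psi_i$ and $\psi$ is single valued. On each bond define

$$\begin{aligned}
c&=\cos x\cosh\gamma d-\gamma\sin x\sinh\gamma d,\\
s&=\sin x\cosh\gamma d-\gamma^{-1}\cos x\sinh\gamma d,\\
\gamma^2e&=c+\gamma^2-(1+\gamma^2)\cos x .
\end{aligned}$$

Here $c_{ij}$ and $e_{ij}$ are symmetric and $s_{ij}$ is antisymmetric. Introduce the matrix $\mathsf A=\mathsf A[\psi]$ by

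$$(\mathsf Ay)_i=\gamma\omega_iy_i+\sum_j\left[c_{ij}(y_j-y_i)+\gamma s_{ij}y_j+\gamma^2e_{ij}y_i\right].\tag{12}$$

We write $\mathsf A=\mathsf H+\gamma\mathsf S$, where $\mathsf S=(s_{ij})$ and $\mathsf H$ is symmetric.

The definitions give $(c+\gamma s)\exp(\gamma d)=\Gamma'(x)$ and $\Gamma'(x)-c+\gamma^2e=\gamma\Gamma(x)$. With $U_i=\exp(\gamma\psi_i)$, the noise-free Eq. (2) and its Jacobian are therefore exactly

$$\gamma\dot\theta_i=\frac{(\mathsf AU)_i}{U_i},\qquad J_{ij}=\frac{A_{ij}U_j}{U_i}-\gamma\dot\theta_i\,\delta_{ij}.\tag{13}$$

The diagonal entries in the second identity agree because both sides have zero row sums.

We seek $\psi$ in the compact convex set

$$\mathcal B=\Big\{\psi:\ \sum_i\psi_i=0,\quad|\nabla\psi|\le\gamma^{1/2}w\Big\},\qquad w=\rho^{-5/6}+k^{3/4}.$$

The derivatives of $c,s,e$ with respect to $d$ equal $(1+\gamma^2)\sin x$ multiplied, respectively, by $-\cosh\gamma d$, by $\gamma^{-1}\sinh\gamma d$, and by $\gamma^{-2}(1-\cosh\gamma d)$. Thus for $\psi\in\mathcal B$,

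$$c=\cos\chi+O(\gamma^{1/2}w^2),\qquad s=\sin\chi+O(\gamma w^3),\qquad e=1-\cos\chi+O(\gamma w^4).\tag{14}$$

In particular $c\pm\gamma s\ge1/4$ on noncore bonds, and $c=O(\gamma^{1/2})$ on core bonds.

We will show that $\mathsf A[\psi]$ has a positive leading eigenvector $u$, and that $\gamma^{-1}\ln u$, with its mean subtracted, lies in $\mathcal B$. By Eq. (13), a fixed point of this map is a synchronized state.

### C. Approximate eigenvector

We call the regions $\rho\le\delta/2k$ the discs and the regions $\rho\le\delta/4k$ the inner discs. Set $\sigma=\ln\rho+\alpha+\gamma_E$. In disc $m$, Eqs. (1) and (5) and the expansion of $K_0$ give

$$g/b_m=\frac{\pi}{2\gamma}-\sigma+h,\qquad|\nabla^lh|\le Ck\rho^{1-l}\quad(0\le l\le4).$$

Our approximate eigenvector is $\Phi=g$ outside the discs and

$$\Phi=\frac{b_m}{\gamma}\sin\frac{\gamma g}{b_m}=\frac{b_m}{\gamma}\cos\gamma(\sigma-h)\tag{15}$$

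in the inner discs. In between, the two expressions differ by $O(\gamma^2)$, and we join them smoothly on the scale $1/k$.

In an inner disc $\Phi=\Phi_0+\Phi_1$, with $\Phi_0=(b_m/\gamma)\cos\gamma\sigma$ and $|\nabla^l\Phi_1|\le Ck\rho^{1-l}$. Throughout the discs $k\rho\le C\gamma\lambda$, $\gamma\lambda\le C$, $w\le C\rho^{-3/4}$, and

$$\Phi\asymp\ln\frac1{k\rho},\qquad\frac1{C\gamma\lambda}\le\Phi\le\frac C\gamma,\qquad|\nabla^l\Phi|\le\frac{C\gamma\lambda}{\rho^l}\quad(1\le l\le4).\tag{16}$$

Outside the discs $|\nabla\Phi|\le Ck\Phi$ and $\Delta\Phi=[\kappa^2+O(k^4)]\Phi$. The last relation also holds at edge sites, because $g$ is even under reflection in each side.

We measure corrections of the form $\Phi\beta$ by

$$D=\sum_{\rm bonds}\Phi_i\Phi_j(\beta_j-\beta_i)^2,\qquad\|\beta\|^2=D+k^2\sum_i\Phi_i^2\beta_i^2 .$$

Note that $\|1\|\asymp1$.

*Inequalities for this norm.* Let $Q$ be the set of sites within $4/\delta k$ of $X_1$ in each coordinate. It contains all the discs, and $\Phi\ge1/C$ on it. Let $\bar\beta$ be the mean over $Q$, let $o$ be a core site, and let $i$ be any site in the same disc. Then

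$$|\beta_o-\bar\beta|+\Big(k^2\sum_Q|\beta-\bar\beta|^8\Big)^{1/8}\le C\sqrt D,\qquad|\beta_i-\beta_o|\le C\gamma\lambda_i^{3/2}\sqrt D.\tag{17}$$

The bound on $\beta_o-\bar\beta$ follows from Eq. (8) and the Cauchy-Schwarz inequality, since $\sum_Q(\rho\Phi)^{-2}\le C$ by Eq. (16). The bound on the eighth power follows from Eq. (8) and Young's convolution inequality. For the last bound, apply Eq. (8) on the smallest square centered on the core that contains $i$, where $\Phi\ge1/C\gamma\lambda_i$. Since $|\bar\beta|\le C\|\beta\|$, we also have $|\beta|\le C\lambda^{1/2}\|\beta\|$ in the discs.

Hölder's inequality and Eq. (17) give $k^2\sum_Q\Phi^2(\beta-\bar\beta)^2\le CD$. To extend this to the whole lattice, take a cutoff $\eta$ that vanishes within $2/\delta k$ of $X_1$, equals one beyond $3/\delta k$, and has $|\nabla\eta|\le Ck$. For $y=\Phi\eta(\beta-\bar\beta)$, summation by parts gives

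$$\sum_{\rm bonds}\Phi_i\Phi_j\,|\nabla(y/\Phi)|^2=\sum|\nabla y|^2+\sum y^2\frac{\Delta\Phi}{\Phi}\ge\frac{k^2}2\sum y^2 .$$

The left side is at most $CD$. Thus $\|\beta-\bar\beta\|^2\le CD$, and so

$$\|\beta\|^2\le CD\qquad\text{if }\ \sum\Phi^2\beta=0\ \text{ or }\ \beta_o=0.\tag{18}$$

We also have

$$k^2\sum\Phi^4\beta^4\le C\|\beta\|^4,\qquad k\sum_{\rm edge}\Phi^2\beta^2\le C\|\beta\|^2.\tag{19}$$

In the discs this follows from Eq. (17) and Hölder's inequality. The rest of the lattice can be covered, with bounded overlap, by squares of side $\asymp1/k$ on which $\Phi$ varies by a bounded factor. On each we use the ordinary Sobolev and trace inequalities, and then sum.

*The residual.* Put $p=(\mathsf H-\kappa^2)\Phi$ and $q=\gamma\mathsf S\Phi$. We claim that for every $\psi\in\mathcal B$,

$$\Big|\sum\Phi\,p\,\beta\beta'\Big|\le C\gamma\|\beta\|\|\beta'\|,\qquad\Big|\sum\Phi\,q\,\beta\Big|\le C\gamma\|\beta\|.\tag{20}$$

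We may take $\|\beta\|=\|\beta'\|=1$, and we begin with $\psi=0$. Outside the inner discs $p$ and $q$ are $O(\gamma k^2\Phi)$, except that $q=O(\gamma k\Phi)$ at the edge. By Eq. (19) these regions contribute $O(\gamma)$.

In an inner disc, $\nabla^2g=\kappa^2g$ and Eq. (15) give

$$\Big(\nabla^2+\frac{\gamma^2}{\rho^2}-\kappa^2\Big)\Phi=\kappa^2\Big(g\cos\frac{\gamma g}{b_m}-\Phi\Big)+\gamma^2\Big(\frac1{\rho^2}-|\nabla(\sigma-h)|^2\Big)\Phi=O\Big(\frac{\gamma^2k\Phi}{\rho}\Big).$$

The rest of $p$ is $(\mathsf H-\nabla^2-\gamma^2\rho^{-2})\Phi$. In it we may drop $\omega_i$, replace $\Phi$ by $\Phi_0$, and replace $\chi$ by $n_m\chi^0$, at a cost of $O(k\rho^{-2}+\gamma k\Phi/\rho)$. Expanding $\cos\gamma\sigma$ to second order then leaves $b_m\gamma\nu+O(\gamma^3\lambda^4\rho^{-3})$, where

$$\nu_i=e_i^0-\tfrac12\sum_j\cos\chi^0_{ij}\,(\sigma_j^2-\sigma_i^2)=O(\lambda\rho^{-3}).$$

For $q$, Eq. (11) and Taylor expansion give

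$$q=2\gamma n_m\nabla\varphi\cdot\nabla\Phi+O(\gamma^2\lambda\rho^{-3}+\gamma k\Phi/\rho).$$

Only $\Phi_1$ contributes to the first term, which is therefore $O(\gamma k/\rho)$. Using $\Phi=b_m/\gamma+O(\gamma\lambda^2)$, we obtain

$$|\Phi p-b_m^2\nu|+|\Phi q|\le C\gamma\left(\rho^{-9/4}+k\Phi^2/\rho\right).$$

The first term on the right contributes $O(\gamma)$ to Eq. (20) because $|\beta|,|\beta'|\le C\lambda^{1/2}$. So does the second, by Eq. (17) and Hölder's inequality with exponents $4/3,8,8$.

The term $\nu$ is not small, and it is here that $\alpha$ is selected. Summed over $\rho_i\le r$, the second part of $\nu_i$ telescopes to a boundary flux $2\pi\sigma(r)+o(1)$. By Eq. (9) this cancels the first part, so $\nu$ sums to zero over the infinite lattice. Its sum over the inner disc is then $O(k/\gamma)$. Equation (17) gives $|\beta_i\beta_i'-\beta_o\beta_o'|\le C\gamma\lambda_i^2$, and hence $\sum\nu\beta\beta'=O(\gamma)$.

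It remains to include the changes $c^{(1)},s^{(1)},e^{(1)}$ that Eq. (14) allows when $\psi\neq0$.

- The term $e^{(1)}$ adds $O(\gamma^3w^4\Phi^2)$ to $\Phi p$, which is within the bounds already treated.
- The term $s^{(1)}$ adds $-\gamma\sum_{\rm bonds}s^{(1)}\Phi_i\Phi_j\nabla\beta$ to the second sum. Its size is at most $C\gamma^2(\sum w^6\Phi^2)^{1/2}\le C\gamma$.
- The term $c^{(1)}$ adds $-\sum_{\rm bonds}c^{(1)}\,\nabla\Phi\,\nabla(\Phi\beta\beta')$ to the first sum. In the discs $|\nabla(\Phi\beta\beta')|\le C\lambda$, so they give at most $C\gamma^{3/2}\sum\lambda^2\rho^{-5/2}$. The exterior gives $O(k^{3/2})$.

This proves Eq. (20).

### D. Eigenvector and adjoint eigenvector

For $y=\Phi\beta$, the antisymmetry of $\mathsf S$ and summation by parts give

$$y\cdot(\kappa^2-\mathsf A)y=\sum_{\rm bonds}c_{ij}\Phi_i\Phi_j(\beta_j-\beta_i)^2-\sum\Phi\,p\,\beta^2\ \ge\ \frac DC-C\gamma\|\beta\|^2 .$$

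The possibly negative weights on core bonds are harmless. They are $O(\gamma^{1/2})$, and the ends of each core bond are also joined by a path of three noncore bonds. Using Eq. (18), there is a constant $\mu>0$ such that

$$y\cdot\mathsf Ay\le\kappa^2(1+C\gamma)\,y\cdot y\qquad\text{for all }y,\tag{21}$$

$$y\cdot(\kappa^2-\mathsf A)y\ge2\mu\|\beta\|^2\qquad\text{if }y\perp\Phi\text{ or }y_o=0.\tag{22}$$

Let $\Pi$ project onto the orthogonal complement of $\Phi$. For real $E$ with $|E-\kappa^2|\le\mu k^2$, Eqs. (20) and (22) show that $\Pi(E-\mathsf A)y=\Pi(p+q)$ has a unique solution $y=\Phi\beta\perp\Phi$. It is continuous in $E$ and has $\|\beta\|\le C\gamma$. The vector $u=\Phi+y$ satisfies $\mathsf Au=Eu$ provided that

$$(E-\kappa^2)\,\Phi\cdot\Phi=\Phi\cdot p+(p-q)\cdot y .$$

The right side is $O(\gamma)$ by Eq. (20), and $\Phi\cdot\Phi\asymp k^{-2}$. The intermediate value theorem supplies a root $E=\kappa^2[1+O(\gamma)]$.

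Let $E'$ be any other eigenvalue, counted with algebraic multiplicity. Take a two-dimensional complex invariant subspace belonging to $E$ and $E'$, and an orthonormal basis of it with one vector perpendicular to $\Phi$. Taking the real part of the trace and using Eqs. (21) and (22),

$$E+\mathrm{Re}\,E'\le\kappa^2(2+C\gamma)-2\mu k^2 .$$

Thus $E$ is simple and $\mathrm{Re}\,E'\le E-\mu k^2$.

The same construction with $q\to-q$ gives an eigenvector $v$ of $\mathsf A^\dagger$. Because of the gap, its eigenvalue is also $E$. We have obtained

$$u=\Phi(1+\beta),\qquad v=\Phi(1+\beta'),\qquad\|\beta\|+\|\beta'\|\le C\gamma.\tag{23}$$

The matrix $\mathsf A$ can have negative entries on core bonds, so positivity of $u$ needs an argument. By Eq. (17), $u>0$ at the core sites. Write $u=u_+-u_-$ in positive and negative parts. Then $u_-$ vanishes at the core sites, and $A_{ij}>0$ on all noncore bonds, so

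$$u_-\cdot(E-\mathsf A)u_-=-u_-\cdot\mathsf Au_+\le0 .$$

Equation (22) forces $u_-=0$. A zero of $u$ would spread from neighbor to neighbor until it reached a core site. Hence $u>0$ everywhere.

### E. Spiral solution

We now bound the gradient of $V=\ln u$, using the logarithmic cutoff and small-energy arguments familiar from elliptic equations. In the discs $|\beta|\le C\gamma^{1/2}$ and $\Phi|\nabla\beta|\le C\gamma$, so Eq. (16) gives

$$|\nabla V|\le C\gamma^2\lambda\qquad\text{in the discs.}\tag{24}$$

With $V_{ij}=V_j-V_i$, the eigenvalue equation reads

$$E=\gamma\omega_i+\sum_j\left[c_{ij}(\exp V_{ij}-1)+\gamma s_{ij}\exp V_{ij}+\gamma^2e_{ij}\right].\tag{25}$$

At a noncore site each exponential has coefficient at least $1/4$, so $V_{ij}\le C$. Applying this at both ends of a bond, and using Eq. (24) near the cores, gives $|\nabla V|\le C$ everywhere.

Fix a site $x$ and let $\ell=k^{-9/10}$. Let $\eta$ equal one within $2\ell$ of $x$ and fall, linearly in the logarithm of the distance, to zero at distance $k^{-19/20}$. Then $\sum|\nabla\eta|^2\le C\gamma$. Multiply Eq. (25) by $\eta_i^2$ and sum. The terms in $c$ and $s$ from one bond are

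$$(\eta_i^2+\eta_j^2)\left[c(\cosh V_{ij}-1)+\gamma s\sinh V_{ij}\right]+(\eta_i^2-\eta_j^2)\left[c\sinh V_{ij}+\gamma s\cosh V_{ij}\right].$$

The core bonds contribute $O(\gamma)$. On the others $c\ge1/4$ and $s^2+|e|\le C(\rho^{-2}+k^2)$, so the Cauchy-Schwarz inequality gives

$$\sum\eta^2|\nabla V|^2\le C\gamma+C\sum|\nabla\eta|^2+C\sum\eta^2(k^2+\gamma^2\rho^{-2})\le C\gamma.\tag{26}$$

Next expand the exponentials in Eq. (25). Equations (11), (14) and (24) give

$$|\Delta V|\le C\left(|\nabla V|^2+\gamma^{1/2}w^2|\nabla V|+\gamma^2\rho^{-11/6}+k^2\right),\tag{27}$$

with an additional $C\gamma k$ at edge sites.

Represent $V$ by the Green's function $G$ of the set of sites within $\ell'$ of $x$ in each coordinate, and average over $\ell/2\le\ell'\le\ell$. The flux through the boundary of this set contributes at most $C\ell^{-2}\sum|\nabla V|$, which is below $C/\ell$ by Eq. (26). Therefore

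$$|\nabla V(x)|\le\frac C\ell+C\sum_{|y-x|_\infty\le\ell}\frac{|\Delta V(y)|}{1+|x-y|}.\tag{28}$$

Let $Y=\max|\nabla V|/w$. The term $C/\ell$, the edge term and the last two terms of Eq. (27) contribute at most $C\gamma^2w(x)$ to Eq. (28). The second term of Eq. (27) contributes at most $C\gamma^{1/2}Yw(x)$.

For the quadratic term, consider first $|y-x|\le\rho_x/2$, where $w(y)\asymp w(x)$. Splitting the sum at any radius $r$ and using Eq. (26) bounds it by $C[Y^2w(x)^2r+\gamma/r]$. The best choice of $r$ gives $C\gamma^{1/2}Yw(x)$.

For the remaining $y$ we have $|x-y|\ge(\rho_x+\rho_y)/5$. Also $\rho_y\le C\ell$, so that $w(y)\le C\rho_y^{-5/6}$. Equation (26) and the Cauchy-Schwarz inequality bound their contribution by

$$C\gamma^{1/2}Y\Big[\sum_y\frac{\rho_y^{-5/3}}{(\rho_x+\rho_y)^2}\Big]^{1/2}\le C\gamma^{1/2}Yw(x).$$

Altogether $Y\le C\gamma^2+C\gamma^{1/2}Y$, and so $Y\le C\gamma^2$.

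It follows that $|\nabla V|/\gamma\le C\gamma w\le\gamma^{1/2}w$. The map taking $\psi$ to $V/\gamma$, with its mean subtracted, therefore sends $\mathcal B$ into itself. It is continuous because the leading eigenvalue is simple, so Brouwer's theorem provides a fixed point.

At the fixed point $U\propto u$, and Eq. (13) gives $\dot\theta_i=\Omega=E/\gamma$. All the differences $\chi+d$ lie in $(-\pi,\pi)$, so the windings are those of $\chi$. The Jacobian is similar to $\mathsf A-E$, which proves the statement about its spectrum.

### F. Relative frequency precision

By Eq. (13), the adjoint zero mode of the Jacobian is exactly $a_i=u_iv_i$. Equations (3), (19) and (23) then give

$$R=\frac{\sum u^2v^2}{(\sum uv)^2}=\frac{\sum\Phi^4}{(\sum\Phi^2)^2}\,[1+O(\gamma)].$$

The difference $\Phi-g$ is $O(\gamma^2g^3)$ in the discs and zero outside. The function $g$ has only logarithmic singularities and varies on the scale $\min(\rho,1/k)$. The two sums therefore equal $\int_{\mathcal D}g^4$ and $\int_{\mathcal D}g^2$ up to relative errors $O(\gamma^2)$. This completes the proof of Eq. (7).

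## IV. Dependence on size and geometry

In Secs. IV A and IV B we omit the factor $1+O(\gamma)$. We use the Bessel moments [15]

$$\int_0^\infty tK_0^4\,dt=\frac{7\zeta(3)}8,\qquad\int_0^\infty tI_0K_0^3\,dt=\frac{\pi^2}{16},$$

and the identity $\int K_0(|x|)K_0(|x-y|)\,d^2x=\pi|y|K_1(|y|)$.

### A. Isolated spiral

When the walls are remote, $\kappa\to k$ and $g\to K_0(k\rho)$. Equation (7) gives

$$R_\infty=\frac{7\zeta(3)}{4\pi}k^2=\frac{7\zeta(3)}{\pi}\,e^{2\alpha}\,e^{-\pi/\gamma}.\tag{29}$$

This is the small-$\gamma$ form found in Ref. [8], with $\alpha$ now fixed by Eq. (10).

That sum is stationary with respect to $\epsilon$, so it is well estimated by setting $\epsilon=0$ and using the known values of $W$:

| Term | Contribution to $\alpha$ |
|---|---|
| $\frac32\ln2$ | $1.0397$ |
| 4 core bonds, $\chi^h=\pi/2$ | $-0.2976$ |
| 4 bonds, $\chi^h=3\pi/2-4$ | $-0.0134$ |
| 16 bonds, $\chi^h=2-\pi/2$ | $-0.0072$ |
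| all other bonds | about $-0.007$ |

This hand estimate gives $\alpha\approx0.714$ and $R_\infty\approx11.2\,e^{-\pi/\gamma}$. As a check, Eq. (9) implies that the constant in the energy of a vortex pair in the XY model is $2\pi(\alpha+\gamma_E)\approx8.1$, which is the value estimated in Ref. [16].

### B. Optimal size

For one spiral at the center of a square of even side $L=\sqrt N$, the images form a square lattice of spacing $L$. Put $z=\kappa L$. The Fourier coefficients of $g$ are proportional to $\hat g_{\mathbf n}=(z^2+4\pi^2|\mathbf n|^2)^{-1}$, with $\mathbf n\in\mathbb Z^2$. Equations (5) and (7) give the crossover in parametric form:

$$kL=z\exp\Big[-\sum_{\mathbf n\ne0}K_0(z|\mathbf n|)\Big],\qquad NR=\frac{\sum_{\mathbf n_1+\dots+\mathbf n_4=0}\hat g_{\mathbf n_1}\hat g_{\mathbf n_2}\hat g_{\mathbf n_3}\hat g_{\mathbf n_4}}{\left(\sum_{\mathbf n}\hat g_{\mathbf n}^2\right)^2}.\tag{30}$$

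As $z\to0$ the coefficient $\hat g_0$ dominates and $NR\to1$.

For large $z$ we unfold the integrals onto the plane. Keeping the four nearest images gives, with relative errors $O(e^{-7z/5})$,

$$\kappa^2=k^2[1+8K_0(z)],\qquad\kappa^2\!\int g^2=\pi[1+4zK_1(z)],\qquad\kappa^2\!\int g^4=2\pi\Big[\frac{7\zeta(3)}8+\pi^2K_0(z)\Big].$$

The last correction comes from the 16 products with three factors at one point and one factor at a nearest neighbor. By the addition theorem for $K_0$, each equals $2\pi K_0(z)\int tI_0K_0^3\,dt$ to this accuracy. Every other cross term decays at least as fast as $e^{-\sqrt2z}$ times a power of $z$. Hence

$$\frac R{R_\infty}=1-8\Big[zK_1(z)-\Big(1+\frac{\pi^2}{7\zeta(3)}\Big)K_0(z)\Big]+O(e^{-7z/5}).\tag{31}$$

The bracket is positive for large $z$, so $R$ falls below $R_\infty$ and then rises back to it.

This conclusion holds for the lattice itself, because the error in Eq. (7) is uniform in $L$. Fix a $z$ at which Eq. (30) gives $R<R_\infty$. For small $\gamma$, that array has a narrower line than every array with sufficiently large $kL$. Arrays with small $kL$ are also worse, since Eq. (3) always gives $R\ge1/N$. The optimum therefore lies at $N\asymp k^{-2}\asymp e^{\pi/\gamma}$.

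The effect is appreciable. At $z=4$ we have $K_0=0.0112$ and $K_1=0.0125$, and the displayed correction in Eq. (31) is about $-0.2$.

### C. Several spirals

The signs $n_m$ do not appear in Eq. (7), so handedness affects the line width only at relative order $\gamma$.

Suppose the rectangle is made of $M$ equal squares, each with a spiral at its center. The image lattice is that of a single square, all $b_m$ equal one, and $R$ is the single-square value divided by $M$, up to $1+O(\gamma)$. Adding spirals at fixed density therefore restores averaging in proportion to $N$, for any fixed $M$ and small enough $\gamma$.

No arrangement can do much better than $R_\infty/M$. Unfolding the images, and discarding the positive cross terms in $g^4$, gives

$$\int_{\mathcal D}g=\frac{2\pi}{\kappa^2}\sum_mb_m,\qquad\int_{\mathcal D}g^4\ge\frac{2\pi}{\kappa^2}\,\frac{7\zeta(3)}8\sum_mb_m^4 .$$

Hölder's inequality gives $(\int g^2)^3\le(\int g)^2\int g^4$ and $(\sum b_m)^4\le M^3\sum b_m^4$. Therefore

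$$\frac{\int g^4}{(\int g^2)^2}\ge\frac{(\int g^4)^{1/3}}{(\int g)^{4/3}}\ge\Big(\frac{7\zeta(3)}8\Big)^{1/3}\frac{\kappa^2}{2\pi M}.$$

The numerical factor is $1.017$, which leaves room for the errors in Eq. (7). Using also $\kappa\ge k$, we find that for small $\gamma$ every state constructed above satisfies

$$R\ge\frac{\gamma\Omega}{2\pi M}\qquad\text{and}\qquad R\ge0.24\,\frac{R_\infty}{M}.\tag{32}$$

## V. Discussion

Equation (7) gives the frequency precision of a spiral state from $\gamma$, the positions of the cores and the shape of the array. The lattice enters at leading order only through the core energy of a static vortex. The saturation found by Allen and Cross is confirmed, but it is not monotonic. Walls a few lengths $1/k$ from the core fold the tail of the adjoint vector back into the array, and so spread the sensitivity to noise more evenly. Moving the walls farther away removes this benefit.

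Our $\alpha\approx0.714$ is the limit for $\gamma\to0$. The fitted value $0.840$ of Ref. [8] would overestimate $R_\infty$ in this limit by about 30%. The two values need not conflict, since the fit used $0.3\lesssim\gamma\le0.45$, where higher-order terms can matter. We have not estimated $\gamma_0$ or the constant in the error, so the proof does not certify Eq. (7) at those couplings. The weak dependence of $R/k^2$ on $\gamma$ calculated in Ref. [8] also lies within our error term.

As in earlier work, the noise is taken to zero at fixed lattice and coupling, so hopping of the cores and creation of vortex pairs are excluded. Conditions (4) allow only a very small spread of natural frequencies. They also require the cores to lie within a fixed multiple of $1/k$ of each other. At much larger separations the off-diagonal entries of $T$ are exponentially small, and we expect slight differences between the spirals to concentrate the adjoint vector on a few of them. It remains open how far the gain of a factor $M$ survives in a large disordered collection of spirals.
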